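# Singular power LCM matrices exist for every exponent: proofs of two conjectures of Hong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hong's 2002 conjecture that, for every positive integer $t$, the matrix $(\operatorname{lcm}(x,y)^t)_{x,y\in S}$ is singular for some gcd-closed set $S$. The set can be taken to consist of $O_\varepsilon(t^{7+\varepsilon})$ odd integers. We also prove his conjecture that there are infinitely many even primitive singular numbers. In fact, for every $t$, each nonsingular number divides $X^{1-o(1)}$ primitive singular numbers up to $X$. Finally, the singular numbers have a natural density strictly between $0$ and $1$.

## 1. Introduction

A finite set $S$ of positive integers is *gcd-closed* if $\gcd(x,y)\in S$ for all $x,y\in S$. For a positive integer $t$, its power LCM matrix is
$$[S]_t=(\operatorname{lcm}(x,y)^t)_{x,y\in S}.$$
Define $\Psi_S$ on $S$ by $\sum_{y\in S,\ y\mid x}\Psi_S(y)=x^{-t}$. For gcd-closed $S$, the matrix $[S]_t$ is singular exactly when $\Psi_S$ has a zero (Lemma 4).

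An integer $x$ is *$t$-singular* if $\Psi_S(x)=0$ for some gcd-closed $S$ with largest element $x$. It is *primitive* if, in addition, no proper divisor of $x$ is $t$-singular. For $t=1$ these are Hong's singular and primitive singular numbers.

### Previous results

Bourque and Ligh [3] conjectured that $[S]_1$ is nonsingular for every gcd-closed $S$. Haukkanen, Wang and Sillanpää [7] found a counterexample, and Hong [8] showed that the smallest counterexamples have eight elements. Hong then proposed the following.

**Conjecture A** ([9]; see also [5]). *For every positive integer $t$ there is an integer $k(t)$ such that $[S]_t$ is nonsingular for all gcd-closed $S$ with $|S|\le k(t)$, while for every $n>k(t)$ it is singular for some gcd-closed $S$ with $|S|=n$.*

**Conjecture B** (see [14, §4]). *There are infinitely many even primitive $1$-singular numbers.*

The content of Conjecture A is the existence of a singular matrix for each exponent. The main known results are these.

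- Hong [8] proved $k(1)=7$. For $t\ge2$, Cao [5] proved nonsingularity when $|S|\le8$, and conjectured that $k(t)=8$.
- Hong [10, 11] showed that a singular number has at least three distinct prime factors. Hong, Shum and Sun [12] showed that the least $1$-singular number is $180$.
- Mattila, Haukkanen and Mäntysalo [14] found an odd $1$-singular number, and hence at least one odd primitive one. They also obtained singular matrices for certain real exponents by the intermediate value theorem, a method that does not allow the exponent to be prescribed. Their later papers [15, 16] give structural criteria for nonsingularity and settle the nine-element case for $t=1$.

I know of no earlier singular example for any integer $t\ge2$, and of no earlier proof that there are infinitely many primitive singular numbers.

### New results

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. For every positive integer $t$ there is a gcd-closed set $S$ of odd integers with*
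$$\det[S]_t=0,\qquad |S|\le C_\varepsilon t^{7+\varepsilon}.$$
*In particular, Conjecture A holds, and $k(t)\ll_\varepsilon t^{7+\varepsilon}$.*

Raising the elements of $S$ to the power $u$ gives a singular example for the exponent $t/u$. Thus every positive rational exponent occurs, even on odd sets.

**Theorem 2.** *Let $t,m,W$ be positive integers, with $m$ not $t$-singular, and let $\varepsilon>0$. For all sufficiently large $X$, there are at least $X^{1-\varepsilon}$ primitive $t$-singular numbers $my\le X$ with $y$ squarefree and coprime to $mW$.*

Taking $m=2$ proves Conjecture B and its analogue for every exponent. Taking $m=1$ and $W=2$ gives infinitely many odd examples. The theorem also shows that the proper divisors of primitive singular numbers are exactly the nonsingular numbers.

**Theorem 3.** *For every positive integer $t$, the $t$-singular numbers have a natural density $\rho_t$, and $0<\rho_t<1$. The primitive ones have density zero. Moreover, $\rho_t\to0$ as $t\to\infty$.*

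The proofs view $x^t\Psi_S(x)$ as the numerator of the Hilbert series of a monomial ideal. Choosing the ideal suitably turns singularity into an additive equation in $t$-th powers. For Theorem 1 we solve such an equation by a subset-sum construction. For Theorem 2 we solve one in primes, and show that a generic solution is primitive.

## 2. Singularity as an additive problem

Fix $t$. For a finite family $A$ of positive integers, put
$$K(A)=\sum_{B\subseteq A}(-1)^{|B|}\operatorname{lcm}(B)^t,\qquad \operatorname{lcm}(\varnothing)=1.$$

If a member $a'$ is a multiple of another member $a$, deleting $a'$ does not change $K(A)$. Indeed, the subfamilies containing $a'$ cancel in pairs, according to whether they contain $a$. In particular, repetitions are irrelevant, and $K(A)=0$ if $1\in A$. Also $K(\varnothing)=1$.

The formulas in the next lemma are known; see [10, Theorem 1.2] and [14, §2].

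**Lemma 4.** *For gcd-closed $S$ and $x\in S$,*
$$\det[S]_t=\prod_{y\in S}y^{2t}\Psi_S(y),\qquad 
x^t\Psi_S(x)=K(\{x/y:y\in S,\ y\mid x,\ y\ne x\}).$$
*Consequently, $x$ is $t$-singular if and only if $K(A)=0$ for some set $A$ of divisors of $x$ greater than $1$. For such an $A$, the set*
$$S=\{x/\operatorname{lcm}(B):B\subseteq A\}$$
*is gcd-closed and satisfies $\Psi_S(x)=0$.*

*Proof.* The identity
$$\operatorname{lcm}(x,y)^t=x^ty^t\sum_{z\in S,\ z\mid x,\ z\mid y}\Psi_S(z)$$
is a triangular factorization of $[S]_t$, and gives the determinant.

Define $g$ by $\sum_{d\mid n}g(d)=n^{-t}$. If $d$ divides some element of $S$, let $\bar d\in S$ be the gcd of its multiples in $S$. For $x\in S$ we have $d\mid x$ if and only if $\bar d\mid x$. Hence $\Psi_S(x)=\sum_{\bar d=x}g(d)$. This sum runs over the divisors of $x$ that divide no proper divisor $y\in S$ of $x$. Inclusion–exclusion gives the second formula, since
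$$x/\gcd(x,y_1,\dots,y_j)=\operatorname{lcm}(x/y_1,\dots,x/y_j).$$

The same identity shows that the displayed set $S$ is gcd-closed. Its quotients $x/y>1$ consist of $A$ and multiples of members of $A$, so $x^t\Psi_S(x)=K(A)$. ∎

It follows that multiples of singular numbers are singular, and that $1$ and the primes are nonsingular.

### Separating coprime factors

Let $r_1,\dots,r_n>1$ be pairwise coprime and coprime to $m$. Suppose that every member of $A$ has the form $d\prod_{i\in G}r_i$, with $d\mid m$ and $G\subseteq\{1,\dots,n\}$. Call the corresponding set $\mathcal A$ of pairs $(d,G)$ the *pattern* of $A$. For $F\subseteq\{1,\dots,n\}$, put
$$A_F=\{d:(d,G)\in\mathcal A\text{ for some }G\subseteq F\}.$$

**Lemma 5.** *We have $K(A)=K_{\mathcal A}(r_1^t,\dots,r_n^t)$, where*
$$K_{\mathcal A}(T_1,\dots,T_n)=\sum_F K(A_F)\prod_{i\in F}T_i\prod_{i\notin F}(1-T_i).$$

*Proof.* Replace each factor $r_i^t$ in the definition of $K(A)$ by $T_i$. The resulting polynomial has degree at most one in each variable, and its value at the indicator vector of $F$ is $K(A_F)$. These values determine it. ∎

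### Staircases

For a finite set $U$ of positive integers, write $\sigma(U)=\sum_{u\in U}u^t$.

Let $b_1,\dots,b_k>1$ be pairwise coprime. A *staircase* in these bases is a finite nonempty set $U$ of monomials $\prod b_i^{u_i}$ that is closed under lowering exponents. Let $\partial U$ be the set of monomials outside $U$ that are minimal under divisibility. If $b_i$ has exponent at most $e_i$ in $U$, it has exponent at most $e_i+1$ in $\partial U$.

**Lemma 6.** $K(\partial U)=\sigma(U)\prod_i(1-b_i^t)$.

*Proof.* This is the standard Hilbert series formula for a monomial ideal [17]. Identify monomials with their exponent vectors. Inclusion–exclusion gives the formal power series identity
$$\sum_{u\in U}T^u=\sum_{B\subseteq\partial U}(-1)^{|B|}\frac{T^{\operatorname{lcm}(B)}}{\prod_i(1-T_i)}.$$
Clearing denominators gives a polynomial identity, in which we set $T_i=b_i^t$. ∎

**Example ($t=2$).** Let
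$$A=\partial\{1,5,7,11\}\cup\{14\}=\{14,25,35,49,55,77,121\}.$$
Lemma 5 with $r_1=2$, followed by Lemma 6, gives
$$\frac{K(A)}{(1-5^2)(1-7^2)(1-11^2)}=-3(1+25+49+121)+4(1+25+121)=0.$$
Thus $x=2\cdot385^2=296450$ is $2$-singular. The corresponding set $S$ has $42$ elements: the divisors of $21175$, and the even divisors of $x$ other than $x/5$, $x/7$ and $x/11$.

For general $t$ we use two auxiliary factors in place of the factor $2$.

**Proposition 7.** *Let $b_1,\dots,b_k,r_1,r_2>1$ be pairwise coprime odd integers. Let $U_1,U_2\subseteq U_0$ be staircases in the $b_i$, with $b_i$ occurring to exponent at most $e_i$. Suppose that*
$$\sigma(U_0)=\frac{r_1^t}{r_1^t-1}\,\sigma(U_1)+\frac{r_2^t}{r_2^t-1}\,\sigma(U_2).\tag{1}$$
*Then $[S]_t$ is singular for some gcd-closed set $S$ of odd integers with $|S|\le4\prod_i(e_i+2)$.*

*Proof.* Take $A=\partial U_0\cup r_1\partial U_1\cup r_2\partial U_2\cup\{r_1r_2\}$. Then $1\notin A$. For $j=1,2$, every member of $\partial U_0$ is a multiple of a member of $\partial U_j$, so $K(\partial U_0\cup\partial U_j)=K(\partial U_j)$. With $R_j=r_j^t$, Lemmas 5 and 6 give
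$$\frac{K(A)}{\prod_i(1-b_i^t)}=(1-R_1)(1-R_2)\sigma(U_0)+R_1(1-R_2)\sigma(U_1)+R_2(1-R_1)\sigma(U_2).$$
This vanishes by (1). The subsets of $A$ have at most $4\prod_i(e_i+2)$ distinct least common multiples. Apply Lemma 4 with $x=\operatorname{lcm}(A)$. ∎

## 3. Proof of Theorem 1

Steps 1–3 construct staircases whose power sums fill a long arithmetic progression. This use of the pigeonhole principle is in the spirit of Birch's work on sums of numbers $p^aq^b$ [2]. Steps 4 and 5 remove the congruence and size obstructions to (1).

Fix an integer $J\ge3$. Implied constants in this section may depend on $J$. Assume for now that $t$ is sufficiently large in terms of $J$, and put
$$L=3t,\qquad \delta=\frac{\log2}{tL},\qquad h=\lceil t^{3/(J-2)}\rceil.$$

### Step 1. A finely spaced set

By the prime number theorem with its classical error term $O(ye^{-c\sqrt{\log y}})$, every interval $[y,ye^{\delta/2}]$ with $\log y\ge(\log t)^3$ contains a prime. We can therefore choose primes $5<a<b_1<\dots<b_J$ such that
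$$(\log t)^3\le\log a\le2(\log t)^3,\qquad 
\gamma_j:=\log(b_j/a)\in[\tfrac12\delta h^{j-1},\ \delta h^{j-1}].$$
Let
$$\mathcal M=\{a^{2hJ-i_1-\dots-i_J}b_1^{i_1}\cdots b_J^{i_J}:0\le i_j\le2h\}.$$
Its least element is $y_0=a^{2hJ}$ and its greatest is $y_*=(b_1\cdots b_J)^{2h}$.

Consecutive elements of $\mathcal M$ have ratio at most $e^\delta$. To see this, let $\Sigma_j$ be the set of sums $i_1\gamma_1+\dots+i_j\gamma_j$ with coefficients in $\{0,\dots,2h\}$. The gaps in $\Sigma_1$ are at most $\delta$. The set $\Sigma_j$ contains $0$ and $2h\gamma_j\ge\gamma_{j+1}$. So the successive translates of $\Sigma_j$ that make up $\Sigma_{j+1}$ have intersecting convex hulls. By induction, all gaps in $\Sigma_J$ are at most $\delta$.

Put $H=y_*^t$. We have
$$\delta h^J\le\log(y_*/y_0)\le4\delta h^J,\qquad L\log(4y_0^t)\ll t^2h(\log t)^3.$$
Since $t\delta h^J\asymp h^J/t\ge t^2h^2$, it follows that
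$$\log H\asymp h^J/t,\qquad (4y_0^t)^L\le H.\tag{2}$$

### Step 2. A short progression

List $\mathcal M$ in increasing order and distribute its elements cyclically among $L$ classes $\mathcal M_0,\dots,\mathcal M_{L-1}$. In each class, consecutive $t$-th powers have ratio at most $e^{\delta tL}=2$. The least $t$-th power in a class is at most $E:=2y_0^t$, and the greatest is at least $H/2$.

Given an integer in $[0,H)$, run through the $t$-th powers of one class in decreasing order, subtracting each whenever possible. After each step the remainder is less than the power just considered. The final remainder is therefore less than $E$. By (2), for all integers $0\le z\le E^L$ and $0\le l<L$, we obtain
$$2^lz=\sigma(P_l(z))+e_l(z),\qquad P_l(z)\subseteq\mathcal M_l,\quad 0\le e_l(z)<E.$$

There are at most $E^L$ vectors $(e_l(z))_l$, so two integers $z>z'$ have the same vector. Put $q=z-z'$. Then $1\le q\le H$ and
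$$\sigma(P_l(z))-\sigma(P_l(z'))=2^lq\qquad(0\le l<L).$$
Choosing either $P_l(z)$ or $P_l(z')$ in each class gives $2^L$ consecutive terms of a progression with difference $q$. Since $2^L=8^t>2\cdot5^t$, there is an integer $c'$ such that
$$c'+qv\in\{\sigma(P):P\subseteq\mathcal M\}\qquad\text{for all integers }|v|\le5^t.\tag{3}$$

### Step 3. A long progression of staircase sums

For any $d\ge0$, every integer $v$ with $|v|\le5^{t(d+1)}$ has a representation
$$v=\sum_{i=0}^d v_i\,(3^i5^{d-i})^t,\qquad v_i\in\mathbb Z,\quad |v_i|\le5^t.\tag{4}$$
This is clear for $d=0$. For $d\ge1$ we may assume $v\ge0$. Choose $0\le v_d<5^t$ with $v\equiv v_d3^{td}\pmod{5^t}$. Both $v$ and $v_d3^{td}$ lie in $[0,5^{t(d+1)}]$, so induction applies to $(v-v_d3^{td})/5^t$.

Let $d$ be the least integer with $5^d\ge H^{13}$, and put
$$N=5^{td},\qquad \mathcal W=\{3^i5^{d-i}y:0\le i\le d,\ y\in\mathcal M\}.$$
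All elements of $\mathcal W$ have the same number of prime factors, counted with multiplicity. Hence the set $U^-$ of their proper divisors is disjoint from $\mathcal W$. For every $P\subseteq\mathcal W$, the set $U^-\cup P$ is a staircase.

Apply (3) separately for each $i$, and then use (4). We obtain an integer $c\ge1$ and staircases $U(v)\subseteq U^-\cup\mathcal W$ with
$$\sigma(U(v))=c+qv\qquad\text{for all integers }|v|\le N.\tag{5}$$

Let $V$ be the staircase of all divisors of the numbers $5w$ with $w\in\mathcal W$, and put $C=\sigma(V)$. Then
$$5c\le C\le H^3N.\tag{6}$$
The lower bound holds because $5U(0)\subseteq V$. For the upper bound, the sum of the $t$-th powers of the divisors of $w$ is at most $\zeta(2)w^t<2w^t$. Also $\sum_i(3^i5^{d-i})^t\le2N$ and $\sigma(\mathcal M)\le y_*H\le H^2$. Thus $C\le4\cdot5^tH^2N\le H^3N$.

### Step 4. The congruence condition

Put
$$M=30\,t\,q\,a\,b_1\cdots b_J,\qquad r_1=1+M,\qquad r_2=1-M+M^2,\qquad M'=Mr_1r_2.$$
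Both $r_j$ are coprime to $M$. They are coprime to each other, since $r_2\equiv3\pmod{r_1}$ and $3\mid M$. We have $M\le30tHy_*\le H^2$, and hence $M'=M(1+M^3)\le H^9$.

Write $R_j=r_j^t$ and $D_j=R_j-1$, and set
$$\lambda=\frac{R_1}{D_1}+\frac{R_2}{D_2}\in(2,3],\qquad 
\Lambda=\frac{R_1}{D_1}\mathbb Z+\frac{R_2}{D_2}\mathbb Z.$$
We claim that
$$1\in q\Lambda\quad\text{and}\quad\lambda\in q\Lambda.\tag{7}$$

The group $\Lambda$ is generated by $g/(D_1D_2)$, where
$$g=\gcd(R_1D_2,R_2D_1)=\gcd(D_1,D_2).$$
The second equality holds because $R_1$ is coprime to $R_2D_1$, and $R_2$ is coprime to $R_1D_2$. As $g\mid D_1$ and $q\mid D_2$, we have $qg\mid D_1D_2$. This proves the first claim.

Since $\lambda D_1D_2=2D_1D_2+D_1+D_2$, it remains to show that $qg\mid D_1+D_2$. Modulo $M^2$ we have $D_1\equiv tM$ and $D_2\equiv-tM$. As $tq\mid M$, we can write $D_j=tMu_j$ with integers $u_1\equiv1$ and $u_2\equiv-1\pmod q$. Then $u_1+u_2$ is divisible by the coprime integers $q$ and $\gcd(u_1,u_2)$. This proves (7).

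### Step 5. The size condition

Define the positive real number $s_0$ by
$$s_0^t=\frac{C-\lambda c}{\lambda-1}.$$
By (6), $1\le s_0\le Z:=(H^3N)^{1/t}$. Choose an integer $s\equiv1\pmod{M'}$ with $s_0<s\le s_0+M'$, and put
$$\eta=C+s^t-\lambda(c+s^t)=(\lambda-1)(s_0^t-s^t).$$
Since $Z\ge5^d\ge H^{13}\ge tM'$, the mean value theorem gives
$$|\eta|\le2tM'(Z+M')^{t-1}\le6tM'Z^{t-1}\le\frac{6tN}{H}\le\frac N2.$$

By (7), $\eta\in q\Lambda$. So there are integers $v_1,v_2$ with
$$\eta=qv_1\frac{R_1}{D_1}+qv_2\frac{R_2}{D_2}.$$
Adding a multiple of $(R_2D_1,-R_1D_2)$ to $(v_1,v_2)$, we may assume that $0\le v_1<R_2D_1$. Then $|v_2|\le|\eta|+R_1R_2$. As $R_1R_2\le H^{9t}\le N/2$, both $|v_1|$ and $|v_2|$ are at most $N$.

### Step 6. Conclusion

The integers $3,5,a,b_1,\dots,b_J,s,r_1,r_2$ are odd, greater than $1$, and pairwise coprime. Take
$$U_0=V\cup\{s\},\qquad U_j=U(v_j)\cup\{s\}\quad(j=1,2).$$
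These are staircases in the bases $3,5,a,b_1,\dots,b_J,s$, with $U_1,U_2\subseteq U_0$. By (5),
$$\sum_{j=1}^2\frac{R_j}{D_j}\sigma(U_j)=\lambda(c+s^t)+\eta=C+s^t=\sigma(U_0).$$
So Proposition 7 applies. By (2), $d\ll h^J/t$. The resulting set therefore satisfies
$$|S|\le12(d+3)^2(2hJ+2)(2h+2)^J\ll\frac{h^{3J+1}}{t^2}\ll t^{7+21/(J-2)}.$$

Choose $J$ with $21/(J-2)\le\varepsilon$. This proves the bound for large $t$. For each of the finitely many remaining $t$, take an example for a large multiple $tu$ and raise its elements to the power $u$.

Finally, adjoining $3\operatorname{lcm}(S)$ to a gcd-closed set $S$ preserves gcd-closedness and the existing values of $\Psi_S$. Hence every size above the least singular size also occurs. This proves Conjecture A. ∎

## 4. Proof of Theorem 2

We use the classical Vinogradov–Hua theorem on diagonal equations in primes, in the following form.

**Lemma 8.** *Let $n\ge\max(5,2^t+1)$. Let $c_0,\dots,c_n$ be integers with $c_1\cdots c_n\ne0$, and let $I_1,\dots,I_n\subset(0,\infty)$ be compact intervals. Suppose that:*

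1. *for every prime $\ell$, the equation $c_0+\sum_{i=1}^n c_iq_i^t=0$ has a solution in $\ell$-adic units;*
2. *the form $\sum_{i=1}^n c_i\xi_i^t$ has a zero in the interior of $\prod_i I_i$.*

*Then, for large $Y$, the equation has $\gg Y^{n-t}(\log Y)^{-n}$ solutions in primes $q_i\in YI_i$.*

*Proof.* We recall the deduction from the standard estimates in [13]. Put $e(\theta)=e^{2\pi i\theta}$ and
$$f_i(\theta)=\sum_{p\in YI_i}(\log p)\,e(c_i\theta p^t).$$
The number of solutions, weighted by $\prod_i\log q_i$, is $\int_0^1e(c_0\theta)\prod_if_i(\theta)\,d\theta$. The major arcs consist of the points within $(\log Y)^BY^{-t}$ of a reduced fraction $a/k$ with $k\le(\log Y)^B$.

For any fixed $A$ and sufficiently large $B$, Vinogradov's estimate gives $f_i\ll Y(\log Y)^{-A}$ off the major arcs. Hua's inequality gives
$$\int_0^1|f_i|^{2^t}\,d\theta\ll Y^{2^t-t}(\log Y)^{O_t(1)}.$$
By Hölder's inequality, the minor arcs contribute $o(Y^{n-t})$.

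On the major arcs, the Siegel–Walfisz theorem gives, for some $c>0$,
$$f_i(a/k+\beta)=\frac{G(k,c_ia)}{\varphi(k)}\int_{YI_i}e(c_i\beta u^t)\,du+O(Ye^{-c\sqrt{\log Y}}),$$
where $G(k,b)=\sum_{u\in(\mathbb Z/k\mathbb Z)^\times}e(bu^t/k)$. Here $G(k,c_ia)\ll_\epsilon k^{1/2+\epsilon}$, and the integral is $\ll Y/(1+Y^t|\beta|)$. The major arcs therefore contribute $(\mathfrak S\mathfrak J+o(1))Y^{n-t}$, with an absolutely convergent singular series $\mathfrak S$ and singular integral $\mathfrak J$.

The series $\mathfrak S$ is the product of the densities of solutions in $\ell$-adic units. A solution in units has nonzero gradient, so each factor is positive by condition 1 and Hensel's lemma. The integral $\mathfrak J$ is the real density of zeros of $\sum c_i\xi_i^t$ in the box, and is positive by condition 2. ∎

We now prove the theorem. If $m=1$, replace it by a prime not dividing $W$. Thus we may assume $m>1$.

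### Step 1. An invariant that detects $m$

Let $\mathcal V(m)$ be the finite set of values $K(A)$, where $A$ ranges over all sets of divisors of $m$. We allow $1\in A$. Thus $\mathcal V(m)$ contains $0$, $1$ and $1-m^t<0$. We claim that
$$|\mathcal V(m')|<|\mathcal V(m)|\qquad\text{for every proper divisor }m'\text{ of }m.\tag{8}$$

Clearly $\mathcal V(m')\subseteq\mathcal V(m)$. Choose a set $A$ of divisors of $m'$ that maximizes $|1-K(A)|$. The maximum is at least $1$. With $r=m/m'$, the definition of $K$ gives
$$1-K(rA)=r^t(1-K(A)).$$
So $K(rA)\in\mathcal V(m)\setminus\mathcal V(m')$, proving (8).

### Step 2. The equation

Fix $n>\max(2^t+4,\ t/\varepsilon,\ |\mathcal V(m)|+2)$. Choose a list $\kappa_1,\dots,\kappa_n$ of nonzero elements of $\mathcal V(m)$ that includes every nonzero element and has $\kappa_1=\kappa_2=1$. Write $\kappa_i=K(B_i)$, where $B_i$ is a set of divisors of $m$.

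For distinct primes $p_1,\dots,p_n,q_1,\dots,q_n$ not dividing $mW$, consider
$$x=m\prod_{i=1}^np_iq_i,\qquad 
A=\{p_ip_j:i<j\}\cup\{p_iq_i:1\le i\le n\}\cup\bigcup_{i=1}^np_iB_i.$$
Apply Lemma 5 to these $2n$ primes. For a subset $F$ of them, there are three cases:

- If $F$ contains no $p_i$, then $K(A_F)=1$.
- If $F$ contains exactly one $p_i$ and omits the corresponding $q_i$, then $K(A_F)=\kappa_i$.
- Otherwise $1\in A_F$, so $K(A_F)=0$.

Hence $K(A)$ is the value at $P_i=p_i^t$, $Q_i=q_i^t$ of the polynomial
$$\Phi(P,Q)=\prod_{j=1}^n(1-P_j)\cdot\left(1+\sum_{i=1}^n\kappa_i\frac{P_i(1-Q_i)}{1-P_i}\right).\tag{9}$$

Write $\Phi=c_0(P)+\sum_ic_i(P)Q_i$, where
$$c_i(P)=-\kappa_iP_i\prod_{j\ne i}(1-P_j)\qquad(1\le i\le n).$$
These $n$ coefficients have no common nonconstant factor. Since $\Phi$ has total degree one in the $Q_i$, it is irreducible in $\mathbb Q[P,Q]$. It has degree exactly one in each of its $2n$ variables.

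### Step 3. Excluding proper divisors

Each set of divisors of $x$ greater than $1$ has a pattern, as in Lemma 5. Call the pattern *deficient* if the lcm of the set is a proper divisor of $x$. This means that one of the $2n$ primes is unused, or that all the components $d$ divide some proper divisor $m'$ of $m$. There are finitely many deficient patterns, and they do not depend on the choice of the primes.

**Claim.** *If $\mathcal A$ is deficient, then $\Phi$ does not divide $K_{\mathcal A}$.*

Suppose that it does. Comparing degrees in each variable gives $K_{\mathcal A}=\mu\Phi$ for a constant $\mu$. Evaluating at the origin shows that $\mu$ is the value of $K$ on a set of divisors of $m$ greater than $1$. Since $m$ is nonsingular, $\mu\ne0$. Thus every variable occurs in $K_{\mathcal A}$, and no prime is unused.

All components $d$ therefore divide a proper divisor $m'$ of $m$. So all values of $K_{\mathcal A}$ on $\{0,1\}^{2n}$ lie in $\mathcal V(m')$. But $\Phi$ takes every value in $\mathcal V(m)$ on this cube. It equals $\kappa_i$ when $P_i=1$ and all other coordinates vanish, and it equals $0$ when $P_1=P_2=1$. Hence $\mu\mathcal V(m)\subseteq\mathcal V(m')$, contradicting (8). This proves the claim.

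Let $\Gamma$ be the product of the $K_{\mathcal A}$ over all deficient patterns. By Lemma 4,
$$\Phi(p^t,q^t)=0\ \text{ and }\ \Gamma(p^t,q^t)\ne0
\quad\Longrightarrow\quad x\text{ is primitive $t$-singular},\tag{10}$$
where powers of vectors are taken coordinatewise.

Division with respect to $Q_1$ gives
$$c_1(P)^e\,\Gamma=\Theta\Phi+g,\qquad g\in\mathbb Q[P,Q_2,\dots,Q_n],\tag{11}$$
for some $e\ge0$ and some polynomial $\Theta$. The irreducible polynomial $\Phi$ divides neither $c_1$ nor $\Gamma$, so $g\ne0$.

### Step 4. Choosing the primes

A nonzero polynomial cannot vanish on a product of infinite sets. We can therefore fix distinct primes $p_1,\dots,p_n\nmid mW$ such that $g$ remains a nonzero polynomial in $Q_2,\dots,Q_n$ after setting $P_i=p_i^t$. Let $g^*$ be the top-degree homogeneous part of this specialization.

The coefficients $c_1,\dots,c_n$ are now nonzero integers. Both signs occur among them, because both signs occur among the $\kappa_i$. Hence the hyperplane $\sum c_i\eta_i=0$ meets the open positive orthant. The variables $\eta_2,\dots,\eta_n$ are coordinates on this hyperplane. So it contains a point $\eta$ with distinct positive coordinates and $g^*(\eta_2,\dots,\eta_n)\ne0$.

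Choose disjoint compact intervals $I_i\subset(0,\infty)$, with $\eta_i^{1/t}$ in the interior of $I_i$. Take them small enough that $g^*(\xi_2^t,\dots,\xi_n^t)$ does not vanish on their product. For large $Y$, the top-degree part dominates, and
$$g(p^t,q_2^t,\dots,q_n^t)\ne0\qquad\text{whenever all }q_i\in YI_i.\tag{12}$$

Condition 2 of Lemma 8 holds by construction. To check condition 1, let $\ell$ be a prime and choose $i\in\{1,2\}$ with $p_i\ne\ell$. Set $q_i=p_i^{-1}$ and $q_j=1$ for $j\ne i$. These are $\ell$-adic units, and the bracket in (9) becomes
$$1+\frac{p_i^t(1-p_i^{-t})}{1-p_i^t}=0.$$

Lemma 8 now gives $\gg Y^{n-t}(\log Y)^{-n}$ prime solutions of $\Phi(p^t,q^t)=0$ with $q_i\in YI_i$. For large $Y$, the $q_i$ are distinct and do not divide $mW\prod_jp_j$. By (10)–(12), each solution gives a primitive $t$-singular number $x\ll Y^n$. Different solutions give different numbers, because the intervals are disjoint.

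Thus there are $\gg X^{1-t/n}(\log X)^{-n}$ such numbers up to $X$. Since $t/n<\varepsilon$, Theorem 2 follows. ∎

## 5. Proof of Theorem 3

As in Erdős's treatment of abundant numbers [6], we show that large primitive elements contribute little. Implied constants in this section are absolute.

**Lemma 9.** *Let $y\ge2$ and $X\ge1$. At most $O(Xy^{-1/100})$ integers $n\le X$ have a primitive $t$-singular divisor whose largest prime factor lies in $(e^y,e^{2y}]$.*

*Proof.* Let $\Omega_y(n)$ count the prime factors of $n$ up to $e^{2y}$, with multiplicity, and put $z=6/5$. We have $z^{\Omega_y(n)}=\sum_{d\mid n}f(d)$, where $f$ is multiplicative, $f(p^j)=(z-1)z^{j-1}$ for $p\le e^{2y}$, and $f(p^j)=0$ for larger $p$. Mertens' theorem gives
$$\sum_{n\le X}z^{\Omega_y(n)}\le X\prod_{p\le e^{2y}}\left(1+\frac{z-1}{p-z}\right)\ll Xy^{z-1}.$$
Since $z\log z-z+1>1/100$, only $O(Xy^{-1/100})$ integers $n\le X$ have $\Omega_y(n)>z\log y$. Only $O(Xe^{-y})$ are divisible by the square of a prime exceeding $e^y$. Discard both sets.

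Each remaining integer in question has a primitive singular divisor $mp$, where $p>e^y$ is prime, $p\nmid m$, and $m$ has at most $z\log y$ prime factors, all at most $e^{2y}$. Writing $\tau$ for the divisor function, we have
$$\tau(m)\le2^{z\log y}\le y^{0.9},\qquad \log m\ll y\log y.$$

Choose a set $A$ of divisors of $mp$ greater than $1$ with $K(A)=0$. Lemma 5 gives
$$(1-p^t)K(A_\varnothing)+p^tK(A_{\{1\}})=0.$$
Hence $p^t\mid K(A_\varnothing)$. Since $m$ is nonsingular,
$$0<|K(A_\varnothing)|\le2^{\tau(m)}m^t.$$

For fixed $m$ there are at most $2^{\tau(m)}$ choices of $A_\varnothing$. Each allows at most $\tau(m)+\log_2m\ll y^2$ primes $p$. Also
$$\sum_m\frac1m\le\prod_{\ell\le e^{2y}}(1-1/\ell)^{-1}\ll y,$$
where the product is over primes. Summing $X/(mp)$ over all possible pairs gives $O(Xy^32^{y^{0.9}}e^{-y})$, which is $O(Xy^{-1/100})$. ∎

The singular numbers are exactly the multiples of the primitive ones. Let $\mathcal B_k$ be the set of primitive $t$-singular numbers with no prime factor above $\exp(2^k)$. It is an antichain under divisibility on finitely many primes, so it is finite by Dickson's lemma. Let $\beta_k$ be the density of its set of multiples.

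Sum Lemma 9 over $y=2^k,2^{k+1},\dots$. The multiples of primitive singular numbers outside $\mathcal B_k$ then have upper density at most some $\epsilon_k\ll2^{-k/100}$, uniformly in $t$. Hence the singular numbers have density $\rho_t=\lim_k\beta_k$, and the primitive ones have density zero. Theorem 1 gives $\rho_t>0$.

For a finite set $B$ of positive integers, let $\nu(B)$ be the density of the integers divisible by no member of $B$. Behrend's inequality [1] states that $\nu(B\cup B')\ge\nu(B)\nu(B')$. Apply it to $\mathcal B_k$ and $\mathcal B_j\setminus\mathcal B_k$, and let $j\to\infty$. This gives
$$1-\rho_t\ge(1-\beta_k)(1-\epsilon_k).$$
We have $\beta_k<1$, because $\mathcal B_k$ is finite and does not contain $1$. Taking $k$ large proves $\rho_t<1$.

Finally, fix a set $A$ with $1\notin A$. As a function of $t$, $K(A)$ has the form $1+\sum_{u\ge2}c_uu^t$, with finitely many terms, and so is nonzero for large $t$. Thus each fixed integer is $t$-singular for only finitely many $t$. The sum of the reciprocals of all integers with no prime factor above $\exp(2^k)$ converges. By dominated convergence, for fixed $k$,
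$$\beta_k\le\sum_{b\in\mathcal B_k}\frac1b\longrightarrow0\qquad(t\to\infty).$$
Therefore $\limsup_t\rho_t\le\epsilon_k$ for every $k$, and $\rho_t\to0$. ∎

## 6. The growth of $k(t)$

Together with [5], Theorem 1 gives $8\le k(t)\ll_\varepsilon t^{7+\varepsilon}$ for $t\ge2$. The example in §2 gives $k(2)\le41$. I do not know how to prove unconditionally that $k(t)$ is unbounded.

However, $k(t)\to\infty$ follows from the many-term $abc$ conjecture of Browkin and Brzeziński [4]. That conjecture states that, if $j\ge3$ integers with gcd $1$ have sum zero and no vanishing proper subsum, then their absolute values are $O_{j,\epsilon}(R^{2j-5+\epsilon})$, where $R$ is the radical of their product.

Indeed, by Lemma 4, a singular set of size at most $n$ gives a relation $1+\sum c_uu^t=0$ involving fewer than $n$ integers $u\ge2$, with integer coefficients $0<|c_u|\le2^n$. Take a shortest vanishing subsum containing the term $1$. It has at least three terms and no vanishing proper subsum. If $u_0$ is the largest $u$ in it, the conjecture gives
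$$u_0^t\ll_n(2^nu_0)^{2n^2}.$$
Since $u_0\ge2$, this bounds $t$ in terms of $n$. Thus Cao's conjecture that $k(t)=8$ for all $t\ge2$ is incompatible with the many-term $abc$ conjecture.
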